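# A short proof that projective modules over noetherian PI rings are relatively big

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez, Herbera and Příhoda proved that right noetherian PI rings satisfy Příhoda's chain condition $(*)$, and that all their countably generated projective modules are relatively big. We give a short proof in which the only non-elementary input is Posner's theorem. It needs only the ascending chain condition on two-sided ideals. The same module-theoretic lemmas give a short proof of their companion theorem on locally semiperfect algebras over $h$-local domains.

## 1. Introduction

Rings have an identity. Ideals are two-sided and modules are right modules, unless stated otherwise. **All projective modules in this paper are countably generated.** We write $M^{(\omega)}$ for a countably infinite direct sum of copies of $M$. The monoids of isomorphism classes of projective right and left $\Lambda$-modules are $V_r^*(\Lambda)$ and $V_\ell^*(\Lambda)$.

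The *trace* of a projective module $Q$ is the ideal $I=\sum_{f\colon Q\to\Lambda}f(Q)$. For such an ideal $I$, a projective module $P$ is *$I$-big* if it maps onto every projective module $H$ with $H=HI$. It is *relatively $I$-big* if, in addition, $P/PI$ is finitely generated. It is *relatively big* if this holds for some trace ideal $I$.

**Theorem A.** *Let $\Lambda$ be a PI ring with the ascending chain condition (ACC) on ideals, for example a right noetherian PI ring.*

1. *$\Lambda$ satisfies $(*)$: every chain of ideals $I_1\supseteq I_2\supseteq\cdots$ with $I_{k+1}I_k=I_{k+1}$ for all $k$ stabilizes. The same holds for chains with $I_kI_{k+1}=I_{k+1}$ for all $k$.*
2. *Every idempotent ideal is the trace of a projective right module and of a projective left module.*
3. *Every projective right or left module is relatively big.*
4. *$V_r^*(\Lambda)\cong V_\ell^*(\Lambda)$.*

A commutative domain is *$h$-local* if each nonzero element lies in only finitely many maximal ideals and each nonzero prime lies in only one.

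**Theorem B.** *Let $R$ be an $h$-local domain with fraction field $F$, and let $\Lambda$ be a torsion-free $R$-algebra. Suppose that $\Lambda\otimes_RF$ is simple artinian and that $\Lambda_{\mathfrak m}$ is semiperfect for every maximal ideal $\mathfrak m$ of $R$. Then conclusions (3) and (4) hold for $\Lambda$.*

### Previous results

Extending work of Bass [3], Příhoda [10] showed that every projective module over a two-sided noetherian ring with $(*)$ is relatively big. Příhoda and Puninski [11] proved $(*)$ for commutative noetherian rings.

Theorem A for right noetherian PI rings is due to Álvarez, Herbera and Příhoda [1, Theorem 4.8 and Corollary 4.9], as is Theorem B [1, Theorem 6.17]. These are the two main results of [1], and I know of no other proofs. The applications in [1, §§7–9] are not revisited here.

The proof of $(*)$ in [1] uses Posner's theorem, PI degree and standard identities, Cauchon's theorem [4], Small's localization theorem [12], and the Small–Robson theorem that there are only finitely many idempotent ideals [13]. To reach (2)–(4), the authors develop a theory of lifting modulo $T$-nilpotent ideals and apply theorems from [6, 7, 10, 14]. Their proof of Theorem B uses three Package Deal Theorems.

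### What is new

The contribution is the proof, which makes three simplifications.

* One linear-algebra identity, equation (1) below, reduces the prime case of $(*)$ to the commutative determinant trick. The chain then stabilizes directly. PI degree, noncommutative localization and the Small–Robson theorem are not needed.
* A computation with products of finitely many elements (Lemma 2) replaces the lifting theory modulo the nilradical.
* One perturbation argument (Lemma 4) proves bigness in both theorems. No Package Deal Theorem is needed.

The weaker hypothesis in Theorem A is a by-product. It covers, for example, the ring $\left(\begin{smallmatrix}k[x]&k[x,y]\\0&k[y]\end{smallmatrix}\right)$ over a field $k$, which is neither left nor right noetherian. The hypotheses of both theorems are left-right symmetric, so we treat one side only.

Apart from basic algebra, the proof of Theorem A quotes only the following result. Other known ingredients are credited where they appear and are proved in full.

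**Posner's theorem** [9, 13.6.5]. *If $\Lambda$ is a prime PI ring with centre $Z$, and $F$ is the fraction field of $Z$, then $\Lambda\subseteq\Lambda\otimes_ZF$ and the latter is a finite-dimensional central simple $F$-algebra.*

## 2. The chain condition

Part (a) of the next lemma is Cauchon's theorem [4]. Central coordinates as in (1) are a classical device of PI theory; compare [9, §§13.6–13.7].

**Lemma 1.** *Let $\Lambda$ be a prime PI ring with ACC on ideals.*

*(a) $\Lambda$ is left and right noetherian.*

*(b) There is a central element $c\ne0$ such that, whenever ideals $I,J$ satisfy $JI=J\neq0$, some power of $c$ lies in $I$.*

*Proof.* Let $S=\Lambda\otimes_ZF$ as in Posner's theorem, and choose an $F$-basis $x_1,\dots,x_t$ of $S$ inside $\Lambda$. Since $S\otimes_FS^{\rm op}\cong\operatorname{End}_F(S)$, each coordinate function $S\to F\subseteq S$ has the form $x\mapsto\sum_j a_jxb_j$. Clearing denominators, we get $0\ne c\in Z$ and maps $\tau_i\colon\Lambda\to\Lambda\cap F=Z$ such that
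$$cx=\sum_{i=1}^t\tau_i(x)\,x_i,\qquad \tau_i(x)\in Z\cap\Lambda x\Lambda\qquad(x\in\Lambda).\tag{1}$$

(a) For a left ideal $L$, put $L^\#=\sum_{x\in L}\Lambda\cdot(\tau_1(x),\dots,\tau_t(x))$. The $\tau_i(x)$ are central, so $L^\#$ is a sub-bimodule of the noetherian bimodule $\Lambda^t$. The map $(\lambda_i)\mapsto\sum\lambda_ix_i$ sends $L^\#$ onto $cL$. Hence $L\mapsto L^\#$ preserves strict inclusions, and $\Lambda$ is left noetherian. The other side is symmetric.

(b) Put $C=Z[1/c]$, $\Gamma=\Lambda[1/c]$ and $\mathfrak a=(I\cap Z)C$. By (1), $\Gamma=\sum Cx_i$ and $I\subseteq\mathfrak a\Gamma$. So $M=J\Gamma$ is a nonzero $C$-module, finitely generated by (a), and $M=JI\Gamma\subseteq\mathfrak aM$. The determinant trick gives $a\in\mathfrak a$ with $(1-a)M=0$. Since $1-a$ lies in the field $F$, we have $a=1$. Thus $I\cap Z$ contains a power of $c$. ∎

**Proof of Theorem A(1).** We use noetherian induction, as in [13] and [1]. Suppose the chain does not stabilize. Factor out an ideal that is maximal among those modulo which it does not stabilize. Then every $I_k$ is nonzero, and for each ideal $A\neq0$ and all sufficiently large $k$,
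$$I_k\subseteq I_m+A\quad\text{for all }m.\tag{2}$$
Note also that $I_{k+1}=I_{k+1}I_k^{\,s}\subseteq I_k^{\,s}$ for every $s\ge1$.

Suppose $AB=0$ for nonzero ideals $A,B$. Choose $k$ satisfying (2) for both. Then, for all $m$,
$$I_{k+1}\subseteq I_k^2\subseteq(I_m+A)(I_m+B)\subseteq I_m.$$

Otherwise $\Lambda$ is prime. Take $c$ from Lemma 1 and choose $k$ satisfying (2) for $A=c\Lambda$. For each $m$ we have $I_{m+1}I_m=I_{m+1}\ne0$, so $c^s\in I_m$ for some $s\geq1$. Then
$$I_{k+1}\subseteq I_k^{\,s}\subseteq(I_m+c\Lambda)^s\subseteq I_m.$$

In both cases the chain stabilizes at $I_{k+1}$, a contradiction. ∎

## 3. Idempotent ideals are traces

Let $\Lambda$ be as in Theorem A. By ACC, some finite product $\mathfrak p_1\cdots\mathfrak p_r$ of prime ideals is zero. Put $N=\bigcap\mathfrak p_i$. Since $\Lambda/N$ embeds in $\bigoplus\Lambda/\mathfrak p_i$, Lemma 1(a) gives
$$N^r=0,\qquad \Lambda/N\text{ is left and right noetherian}.\tag{3}$$

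In any ring $\Lambda$, call an ideal $I$ *admissible* if $I=L\Lambda=\Lambda K$, where $L$ is a finitely generated idempotent left ideal and $K$ is a finitely generated idempotent right ideal. In that case $IL=L$ and $KI=K$.

**Lemma 2.** *In a ring satisfying (3), every idempotent ideal $I$ is admissible.*

*Proof.* Choose a finite set $E\subseteq I$ with $\Lambda E+N=I+N$. Let $E^j$ be the finite set of products of $j$ elements of $E$. Modulo $N$ we have $IE=I\Lambda E=I^2=I$, so by induction $\Lambda E^j+N=I+N$ for all $j\geq 1$.

Put $L=\Lambda E^{r+1}$. Then $E\subseteq L+N$ and $LE\subseteq L$. It follows that $E^j\subseteq L+N^j$ for all $j\geq1$, the inductive step being
$$E^{j+1}\subseteq LE+N^j(L+N)\subseteq L+N^{j+1}.$$
Taking $j=r$ gives $\Lambda E^r=\Lambda E^{r+1}$. Multiplying repeatedly by $E$ on the right, we get $L=\Lambda E^r=\Lambda E^{2r}\subseteq L^2$. Finally,
$$I=I^r\subseteq(L\Lambda+N)^r\subseteq L\Lambda\subseteq I.$$
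The right ideal $K$ is obtained symmetrically. ∎

The next lemma is known: see Whitehead [14] and Herbera–Příhoda [6, Corollary 2.7 and Theorem 3.1]. For completeness we give a compact version of their direct limit construction.

**Lemma 3.** *Let $I$ be an admissible ideal of any ring $\Lambda$, and let $\bar P$ be a finitely generated projective $\Lambda/I$-module. There is a projective module $P$ with $P/PI\cong\bar P$ whose trace contains $I$. In particular, taking $\bar P=0$, the ideal $I$ is a trace ideal.*

*Proof.* Write $I=L\Lambda$ as above. Every finite subset of $I$ lies in a left ideal $L'=L+L\lambda_1+\dots+L\lambda_q$. Such an $L'$ is finitely generated and satisfies $IL'=L'\subseteq I$.

Let $e$ be an $n\times n$ matrix, $n\geq1$, that is idempotent modulo $I$. Choose $L'$ containing the entries of $e-e^2$, and a finite matrix $a$ whose rows generate the left module of rows of length $n$ over $L'$. Since $IL'=L'$, there are matrices $b,b'$ over $I$ with $e-e^2=ba$ and $a=b'a$. Put
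$$\varphi=\begin{pmatrix}e\\a\end{pmatrix},\qquad e'=\begin{pmatrix}e&b\\0&b'\end{pmatrix}.$$
Then $e'\varphi=\varphi$. Also $e'\equiv e\oplus0$ modulo $I$, so the step can be repeated with $e'$.

Start with a matrix $e_0$ whose reduction is an idempotent with image $\bar P$. Iterating gives maps $\varphi_k\colon G_k\to G_{k+1}$ between finitely generated free modules, and coordinate projections $\pi_k\colon G_{k+1}\to G_k$, with
$$\pi_{k+1}\varphi_{k+1}\varphi_k=e_{k+1}\varphi_k=\varphi_k.\tag{4}$$
Let $P=\varinjlim G_k$, with canonical maps $u_k\colon G_k\to P$. Modulo $I$, each $\varphi_k$ is $e_0$ bordered by zeros, so $P/PI\cong\bar P$.

By (4), the maps $\pi_{k+1}\cdots\pi_m\varphi_m\colon G_m\to G_{k+1}$, for $m>k$, are compatible. They define $g_k\colon P\to G_{k+1}$ with $g_ku_k=\varphi_k$. So the trace of $P$ contains the entries of $\varphi_0$, hence $L$, hence $I$.

The map $h_k=u_{k+1}g_k$ is the identity on $u_k(G_k)$ and has image in $u_{k+1}(G_{k+1})$. Thus $h_kh_{k-1}=h_{k-1}$, where $h_{-1}=0$. For each $p\in P$, almost all the elements $g_k(1-h_{k-1})p$ vanish, and
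$$\sum_{k\geq0} u_{k+1}g_k(1-h_{k-1})p=\sum_{k\geq0}(h_k-h_{k-1})p=p.$$
Hence $P$ is a direct summand of $\bigoplus_k G_{k+1}$. ∎

Lemmas 2 and 3 prove **Theorem A(2)**.

## 4. Projective modules are relatively big

Let $P$ be a projective module over any ring, with dual basis $(p_i,f_i)_{i\ge1}$. Thus $p=\sum p_if_i(p)$ for all $p\in P$, and each finitely generated submodule is killed by almost all $f_i$. Following Příhoda [10], consider the descending chain of *tail ideals*
$$T_k=\sum_{i>k}\Lambda f_i(P).$$
The module $P/PT_k$ is generated by the images of $p_1,\dots,p_k$.

The next lemma adapts an idea of Bass [3]. The diagonal argument in (b) also appears in [1, Proposition 6.16].

**Lemma 4.** *Suppose the $T_k$ stabilize at an admissible ideal $I=\Lambda K$, with $K$ as in the definition. For a finitely generated submodule $X\subseteq P$, let*
$$\mathcal U(X)=\{f(Y)\mid f\colon P\to K,\ f(X)=0,\ Y\subseteq P\text{ a finitely generated submodule}\}.$$

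*(a) If $U\in\mathcal U(X)$ lies in a proper submodule $W$ of $K$, then some $U'\in\mathcal U(X)$ contains $U$ and does not lie in $W$.*

*(b) If $K\in\mathcal U(X)$ for every $X$, then $P$ is relatively $I$-big.*

*Proof.* (a) Write $U=f(Y)$ as in the definition. For all large $k$ we have $K=KI=\sum_{i>k}Kf_i(P)$. So there are $p\in P$ and a map $g=vf_i$, with $v\in K$, such that $g(X+Y)=0$ and $g(p)\notin W$. Both $f$ and $f+g$ kill $X$ and map $Y$ onto $U$. At least one of them, say $f'$, sends $p$ outside $W$. Take $U'=f'(Y+p\Lambda)$.

(b) Put $X_0=0$. Recursively choose $\theta_n\colon P\to K$ killing $X_{n-1}$, and a finitely generated $X_n\supseteq X_{n-1}+p_n\Lambda$ with $\theta_n(X_n)=K$. Then $(\theta_n)_{n\geq1}$ defines a map $P\to K^{(\omega)}$. By induction it sends $X_n$ onto the sum of the first $n$ copies of $K$, so it is surjective.

If $H=HI=HK$ is countably generated, each of its generators is a finite sum $\sum h_jv_j$ with $h_j\in H$ and $v_j\in K$. So $K^{(\omega)}$, and hence $P$, maps onto $H$. Finally, $P/PI$ is finitely generated, and $I$ is a trace ideal by Lemma 3. ∎

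**Proof of Theorem A(3).** Given $k$, choose $\ell>k$ such that $f_i$ kills $p_1,\dots,p_k$ for all $i>\ell$. For these $i$,
$$f_i(p)=\sum_{j>k}f_i(p_j)f_j(p),$$
so $T_\ell=T_\ell T_k$. By $(*)$, applied to a subsequence, the $T_k$ stabilize at an idempotent ideal $I$. By Lemma 2, $I=\Lambda K$ is admissible.

Fix $X$. By (3), $K/KN$ is noetherian, so we can choose $U\in\mathcal U(X)$ with $U+KN$ maximal. Lemma 4(a) forces $U+KN=K$. Since $N$ is nilpotent, $U=K$. Now apply Lemma 4(b). ∎

## 5. Left-right symmetry

**Theorem A(4)** follows from the next proposition. The classification in its proof is due to Příhoda [10]; see also [7, Theorem 3.8].

**Proposition 5.** *Suppose that each projective right or left $\Lambda$-module is relatively $I$-big for some admissible ideal $I$. Then $V_r^*(\Lambda)\cong V_\ell^*(\Lambda)$.*

*Proof.* Let $Q$ be projective with trace $I$. For any module $M$, the submodule $MI$ is the sum of the images of the maps $Q\to M$. So every countable subset of $MI$ lies in the image of a map $Q^{(\omega)}\to M$. In particular, $P$ is $I$-big exactly when $Q^{(\omega)}$ is a summand of $P$. In that case $P\oplus H\cong P$ for every projective $H=HI$, since $H^{(\omega)}$ is a summand of $P$.

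Assign to a relatively $I$-big module $P$ the pair $(I,[P/PI])$. We claim that this is a bijection from $V_r^*(\Lambda)$ to the set of pairs $(I,[\bar P])$, with $I$ admissible and $\bar P$ a finitely generated projective $\Lambda/I$-module.

*It is well defined.* If $P/PJ$ is finitely generated, then so is its summand $(Q/QJ)^{(\omega)}$. Hence $Q=QJ$ and $I\subseteq J$. So $I$ is the least ideal modulo which $P$ is finitely generated.

*It is surjective.* Add $Q^{(\omega)}$ to the module given by Lemma 3.

*It is injective.* Suppose $P$ and $P'$ give the same pair. Lift an isomorphism $P/PI\to P'/P'I$ to $\alpha\colon P\to P'$. Since $P'=\alpha(P)+P'I$, we can extend $\alpha$ to a surjection $P\oplus Q^{(\omega)}\to P'$. This map splits and is an isomorphism modulo $I$, so its kernel $H$ is projective with $H=HI$. Therefore
$$P\cong P\oplus Q^{(\omega)}\cong P'\oplus H\cong P'.$$

The direct sum of modules with pairs $(I,[\bar P])$ and $(I',[\bar P'])$ is relatively $(I+I')$-big. Its second invariant is the reduction of $\bar P\oplus\bar P'$ modulo $I+I'$.

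The same description holds for left modules, with the same admissible ideals. Over $\Gamma=\Lambda/I$, duality gives a bijection between the classes of finitely generated projective right and left modules. In terms of idempotent matrices it is $e\Gamma^n\mapsto\Gamma^ne$, so it commutes with direct sums and with passage to factor rings. Applying it to the second entry of each pair gives the required isomorphism. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

We use two textbook facts.

* For $0\ne d\in R$, the ring $R/dR$ is the product of its localizations at the finitely many maximal ideals containing $d$ (see [8] or [5, §IV.3]). Consequently
$$\Lambda/d\Lambda\cong\prod_{\mathfrak m\ni d}\Lambda_{\mathfrak m}/d\Lambda_{\mathfrak m},\tag{5}$$
and this ring is semilocal.
* If a semiperfect ring is written as a finite direct sum of indecomposable right ideals, then every projective module is a direct sum of copies of these right ideals [2, §27].

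Put $S=\Lambda\otimes_RF=M_n(D)$, with $D$ a division ring. Let $P$ be projective. If some tail ideal is zero, then $P$ is finitely generated, hence relatively $0$-big. So assume that all $T_k$ are nonzero. We check the hypotheses of Lemma 4.

**The tail ideals stabilize.** By the second fact, $P_{\mathfrak m}$ is the direct sum of a finitely generated module and $(e_{\mathfrak m}\Lambda_{\mathfrak m})^{(\omega)}$, for some idempotent $e_{\mathfrak m}$. So $J=\Lambda_{\mathfrak m}e_{\mathfrak m}\Lambda_{\mathfrak m}$ is the least ideal modulo which $P_{\mathfrak m}$ is finitely generated. In particular, $J\subseteq(T_k)_{\mathfrak m}$ for all $k$.

Conversely, write $P_{\mathfrak m}=Y+P_{\mathfrak m}J$ with $Y$ finitely generated. Almost all the localized $f_i$ kill $Y$, and these have image in $J$. Thus $(T_k)_{\mathfrak m}=J$ for large $k$. Since $\Lambda$ is torsion-free, $e_{\mathfrak m}\neq0$.

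The matrix units $\varepsilon_{ij}$ of $S$ have a common denominator, so they lie in $\Lambda_{\mathfrak m}$ for all but finitely many $\mathfrak m$. For these $\mathfrak m$, the right ideals $\varepsilon_{ii}\Lambda_{\mathfrak m}$ are mutually isomorphic. They are indecomposable because their endomorphism rings embed in $D$. So every nonzero projective $\Lambda_{\mathfrak m}$-module is a generator, and $(T_k)_{\mathfrak m}=J=\Lambda_{\mathfrak m}$ for all $k$.

Only finitely many maximal ideals remain. Hence the $T_k$ stabilize at an ideal $I\ne0$ with $I_{\mathfrak m}=\Lambda_{\mathfrak m}e_{\mathfrak m}\Lambda_{\mathfrak m}$ for all $\mathfrak m$.

**The ideal $I$ is admissible.** Since $S$ is simple, $I$ contains a nonzero $d\in R$. For each $\mathfrak m\ni d$, choose a finite set $B_{\mathfrak m}\subseteq\Lambda_{\mathfrak m}$ containing $1$ such that $d$ lies in
$$L(\mathfrak m)=\sum_{b\in B_{\mathfrak m}}\Lambda_{\mathfrak m}e_{\mathfrak m}b.$$
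This is a finitely generated idempotent left ideal with $L(\mathfrak m)\Lambda_{\mathfrak m}=I_{\mathfrak m}$.

Let $L\subseteq\Lambda$ be the preimage of $\prod L(\mathfrak m)/d\Lambda_{\mathfrak m}$ under (5). It is a finitely generated left ideal. We have $L_{\mathfrak m}=L(\mathfrak m)$ if $d\in\mathfrak m$, and $L_{\mathfrak m}=\Lambda_{\mathfrak m}=I_{\mathfrak m}$ otherwise. So $L^2=L$ and $L\Lambda=I$, since both equalities hold locally. The right ideal $K$ is obtained symmetrically.

**$K\in\mathcal U(X)$ for every $X$.** Choose $U\in\mathcal U(X)$ such that the right ideal $UF$ of $S$ has maximal length. Lemma 4(a), with $W=K\cap UF$, forces $K\subseteq UF$. Since $K$ is finitely generated, $Kd'\subseteq U$ for some nonzero $d'\in R$.

Let $\mathfrak r/d'\Lambda$ be the Jacobson radical of the semilocal ring $\Lambda/d'\Lambda$. Then $K/K\mathfrak r$ has finite length, so we can choose $U'\supseteq U$ in $\mathcal U(X)$ with $U'+K\mathfrak r$ maximal. Lemma 4(a) forces $U'+K\mathfrak r=K$. Nakayama's lemma, applied to the $\Lambda/d'\Lambda$-module $K/U'$, gives $U'=K$.

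By Lemma 4(b), $P$ is relatively $I$-big. The same argument applies to left modules, and Proposition 5 finishes the proof. ∎

## References

1. R. Álvarez, D. Herbera, P. Příhoda, *Relatively big projective modules and their applications to direct sum decompositions*, arXiv:2504.16568.
2. F. W. Anderson, K. R. Fuller, *Rings and Categories of Modules*, 2nd ed., Springer, 1992.
3. H. Bass, *Big projective modules are free*, Illinois J. Math. 7 (1963), 24–31.
4. G. Cauchon, *Anneaux semi-premiers, noethériens, à identités polynômiales*, Bull. Soc. Math. France 104 (1976), 99–111.
5. L. Fuchs, L. Salce, *Modules over Non-Noetherian Domains*, Math. Surveys Monogr. 84, Amer. Math. Soc., 2001.
6. D. Herbera, P. Příhoda, *Reconstructing projective modules from its trace ideal*, J. Algebra 416 (2014), 25–57.
7. D. Herbera, P. Příhoda, R. Wiegand, *Big pure projective modules over commutative noetherian rings: comparison with the completion*, Forum Math. 37 (2025), 1103–1146.
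8. E. Matlis, *Torsion-free Modules*, University of Chicago Press, 1973.
9. J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Wiley, 1987.
10. P. Příhoda, *Fair-sized projective modules*, Rend. Semin. Mat. Univ. Padova 123 (2010), 141–167.
11. P. Příhoda, G. Puninski, *Iterated power intersections of ideals in rings of iterated differential polynomials*, J. Algebra Appl. 12 (2013), 1350020.
12. L. W. Small, *Localization in PI-rings*, J. Algebra 18 (1971), 269–270.
13. L. W. Small, J. C. Robson, *Idempotent ideals in P.I. rings*, J. London Math. Soc. (2) 14 (1976), 120–122.
14. J. M. Whitehead, *Projective modules and their trace ideals*, Comm. Algebra 8 (1980), 1873–1901.
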